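\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\HFK{\widehat{\operatorname{HFK}}}
\def\HF{\widehat{\operatorname{HF}}}
\def\CFKm{\operatorname{CFK}^-}
\def\D{\mathcal{D}}
\def\s{\mathfrak{s}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bur}{Bur}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{question}[prop]{Question}

\begin{document}

\title[The non-canonical spin$^c$ structures]{Knot Floer Homology in Branched Double Covers: the Non-Canonical Spin$^c$ Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the knot Floer complex of the lift of any two-bridge knot to its branched double cover. In every spin$^c$ structure it is the complex of an explicit two-bridge knot in $S^3$, so its homology lies on one diagonal. We prove the analogous statement for closed three-braids at the level of Euler characteristics. As a consequence, the lift of an alternating knot can occupy arbitrarily many diagonals in a single spin$^c$ structure.
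\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot, $\Sigma^2(K)$ its branched double cover, and $\tilde K$ the lift of $K$. The group $\HFK(\Sigma^2(K),\tilde K)$, taken with coefficients in $\Z/2$, has one summand for each of the $\det K$ spin$^c$ structures on $\Sigma^2(K)$. Most of what is known concerns the \emph{canonical} structure $\s_0$, which is fixed by the deck transformation. Grigsby \cite{G1} identified this summand with $\HFK(S^3,K)$ for two-bridge knots. Levine \cite{Lev} conjectured the same whenever $\HFK(S^3,K)$ is \emph{perfect}, meaning supported on one diagonal. Hendricks \cite{Hen} proved that its rank is always at least that of $\HFK(S^3,K)$.

The other summands carry the concordance invariants $\tau_\s$ of Grigsby, Ruberman, and Strle \cite{GRS} and $\Upsilon_\s$ of Alfieri, Celoria, and Stipsicz \cite{ACS}. There are algorithms for these summands \cite{G2,Lev}, but to our knowledge they have been found only for individual knots and a few special families. Levine asked when they are perfect \cite[Section 6]{Lev}. They are perfect for every alternating knot in his tables, although not for $10_{134}$ or $11n_{117}$. We show that they are perfect for all two-bridge knots, but not for all alternating knots. Both facts come from describing the summands in terms of other knots in $S^3$.

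Fix coprime odd integers $p>0$ and $q$. On the torus $T=\R^2/\Z^2$, consider the curves
\[
\alpha_\pm=\{y\equiv\pm\tfrac14\},\qquad \beta_\pm=\{px-qy\equiv\pm\tfrac14\},
\]
where congruences are modulo $1$. Their images in the sphere $S=T/\{\pm1\}$ are two simple closed curves $\alpha$ and $\beta$. For an integer $j$ with $|j|<p/2$, place basepoints on $S$ at the images of
\[
w_1=(\tfrac j{2p},0),\quad w_2=(\tfrac j{2p},\tfrac12),\quad
z_1=(\tfrac12+\tfrac j{2p},0),\quad z_2=(\tfrac12+\tfrac j{2p},\tfrac12).
\]
The result is a four-pointed Heegaard diagram $\D_j$ for a knot $K_j\subset S^3$ with at most two bridges. The knot $K_0$ is the two-bridge knot $K(p,q)$ in Schubert's normal form, and every two-bridge knot arises this way. Passing to $K_j$ amounts to sliding the basepoints along the bridges while leaving the curves in place.

\begin{thm}\label{thm:bridge}
Let $K=K(p,q)$. The spin$^c$ structures on $\Sigma^2(K)$ can be labeled $\s_j$, $|j|<p/2$, with $\s_0$ canonical, so that there are filtered chain homotopy equivalences
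\[
\CFKm(\Sigma^2(K),\tilde K,\s_j)\simeq \CFKm(S^3,K_j)
\]
preserving the Alexander grading and shifting the Maslov grading by $d(\Sigma^2(K),\s_j)$. In particular, $\HFK(\Sigma^2(K),\tilde K,\s_j)$ is perfect for every $j$, and $\tau_{\s_j}(K)=-\sigma(K_j)/2$.
\end{thm}

The case $j=0$ is Grigsby's theorem. Write
\[
\Delta_\s(t)=\sum_i\chi\bigl(\HFK(\Sigma^2(K),\tilde K,\s,i)\bigr)\,t^i,
\]
with the sign chosen so that $\Delta_\s(1)=1$.

\begin{thm}\label{thm:braid}
Let $K$ be a knot that is the closure of a three-braid. For every $\s\ne\s_0$, there is a three-braid whose closure is a knot $K_\s$ with $\Delta_\s=\Delta_{K_\s}$.
\end{thm}

The knot $K_\s$ need not be alternating when $K$ is.

\begin{thm}\label{thm:weave}
For $k\ge1$ prime to $3$, let $W_k$ be the alternating knot obtained by closing $(\sigma_1\sigma_2^{-1})^{2k}$. There are four spin$^c$ structures $\s$ on $\Sigma^2(W_k)$ for which $\Delta_\s$ is the Alexander polynomial of the torus knot $T_{3,k}$. For $k\ge4$, these summands are not perfect. Moreover, for every $n$ there is an alternating knot $K$ such that some summand of $\HFK(\Sigma^2(K),\tilde K)$ meets more than $n$ diagonals.
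\end{thm}

We do not settle Levine's conjecture about $\s_0$, and Theorem \ref{thm:braid} concerns Euler characteristics only.

All three proofs use the addition map $\Sym^2(T)\to T$, whose fibers are spheres. Each spin$^c$ structure is concentrated over one point of $T$, and the sphere over that point carries the new knot. Computing torsion by Lefschetz numbers on symmetric products is a known method; see Mark \cite{Mark}. The closest result to Theorem \ref{thm:bridge} that we know, besides Grigsby's, is Ye's computation for constrained knots in lens spaces \cite{Ye}, whose summands also resemble those of two-bridge knots.

Section 2 collects the results we use. Section 3 proves Theorem \ref{thm:bridge}, and Section 4 proves Theorems \ref{thm:braid} and \ref{thm:weave}. Section 5 gives a formula for $\Delta_{K_j}$ and some examples, and Section 6 compares the theorems with Levine's tables.

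\section{Review of Heegaard Floer homology and torsion}

Write $Y=\Sigma^2(K)$ and $G=H_1(Y;\Z)$. The group $G$ has odd order, and the deck transformation acts on it by $-1$. We use the following facts from \cite[Section 3]{Lev}. The branched double cover of a multi-pointed Heegaard diagram for $K$, branched at the basepoints, is a diagram for $(Y,\tilde K)$. Its invariant generators represent $\s_0$. Conjugation and the deck transformation together give
\begin{equation}\label{eq:sym}
\Delta_{\s_0+g}(t)=\Delta_{\s_0-g}(t)=\Delta_{\s_0+g}(t^{-1})\qquad(g\in G).
\end{equation}

A knot diagram with basepoints $w_1,w_2,z_1,z_2$ gives a filtered complex over $\Z/2[U_1,U_2]$. As a complex over $\Z/2[U_1]$, it is filtered homotopy equivalent to $\CFKm$ of the knot \cite{OSzLink,MOS}. A domain counted by the differential from $\x$ to $\y$ has coefficient $U_1^{n_{w_1}}U_2^{n_{w_2}}$, and
\begin{equation}\label{eq:gr}
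M(\x)-M(\y)=1-2n_w,\qquad A(\x)-A(\y)=n_z-n_w.
\end{equation}
Setting $U_1=U_2=0$ multiplies the graded Euler characteristic of $\HFK$ by $1-t^{-1}$. In two cases the differential is explicit:
\begin{itemize}
\item On a sphere with one $\alpha$ and one $\beta$ curve, it counts immersed bigons with convex corners.
\item For a twisted toroidal grid diagram of a knot in a lens space, it counts embedded parallelograms with no point of the generator in their interior \cite{BGH}.
\end{itemize}
An alternating knot in $S^3$ is perfect and has $\tau=-\sigma/2$ \cite{OSzAlt}.

The Euler characteristic of knot Floer homology is Turaev's torsion of the knot exterior \cite{FJR}. With $H_1(Y-\tilde K)=G\oplus\Z$, this says that
\begin{equation}\label{eq:euler}
E(t):=\sum_{g\in G}\Delta_{\s_0+g}(t)\,g\ \doteq\ (1-t)\,\mathcal T(Y-\tilde K),
\end{equation}
where $\mathcal T$ is the torsion and $\doteq$ means equality up to a factor $\pm g\,t^n$. We need two properties of torsion \cite{Tur}. First, removing a knot from a link exterior multiplies the torsion by $1-[\text{the knot}]$, once its meridian is set equal to $1$. Second, for a surface bundle over the circle whose fiber has twisted homology only in degree one, the torsion is $\det(I-\Phi)$, where $\Phi$ is the monodromy on that group.

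We also need two forms of the Lefschetz formula.
\begin{itemize}
\item[(L1)] Let $f$ be a homeomorphism of a compact surface, and $\rho$ a character of the first homology of its mapping torus. The $\rho$-twisted Lefschetz number of $f$ is the sum, over the fixed point classes, of the index times the value of $\rho$ on the corresponding closed orbit \cite{Jiang}.
\item[(L2)] Let $f$ be a real analytic diffeomorphism of a closed manifold with nondegenerate fixed points, and let $f$ act on a bounded constructible complex of sheaves. Suppose the cohomology sheaves are locally constant near each fixed point. Then the Lefschetz number on hypercohomology is the sum, over the fixed points, of the index times the Lefschetz number on the stalk \cite[Section 9.6]{KS}.
\end{itemize}

Finally, let $\Bur_b(t)$ be the reduced Burau matrix of a three-braid $b$ \cite{Bir}. It is the action of $b$ on the first homology of the thrice-punctured disk, twisted so that each puncture has holonomy $t$. The full twist acts by $t^3$. If the closure $\hat b$ is a knot, then the exponent sum $e(b)$ is even, $\tr\Bur_b(1)=-1$, and
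\begin{equation}\label{eq:burau}
\begin{gathered}
\det\Bur_b=t^{e(b)},\\
1-\tr\Bur_b+t^{e(b)}=t^{e(b)/2}(t^{-1}+1+t)\,\Delta_{\hat b}(t).
\end{gathered}
\end{equation}

\section{Heegaard diagrams for lifts of two-bridge knots}

Let $K=K(p,q)$. The lift of $\D_0$ is the diagram $\tilde\D$ on $T$ with curves $\alpha_\pm,\beta_\pm$ and basepoints
\[
\tilde w_1=(0,0),\quad \tilde w_2=(0,\tfrac12),\quad \tilde z_1=(\tfrac12,0),\quad \tilde z_2=(\tfrac12,\tfrac12).
\]
It is a twisted toroidal grid diagram for $(Y,\tilde K)$, as in \cite{G2}.

For $|j|<p/2$, define
\[
\iota_j(v)=(\tfrac jp,0)-v,\qquad \pi_j\colon T\to S,\quad \pi_j(v)=\bigl[v-(\tfrac j{2p},0)\bigr].
\]
Then $\pi_j$ is the quotient by the involution $\iota_j$. This involution exchanges $\alpha_+$ with $\alpha_-$ and $\beta_+$ with $\beta_-$, and its fixed points miss all four curves. It preserves each annulus of $T-\alpha_+-\alpha_-$ and of $T-\beta_+-\beta_-$. The map $\pi_j$ takes the curves and basepoints of $\tilde\D$ to those of $\D_j$. Hence the basepoints of $\D_j$ are paired by $\alpha$ and $\beta$ just as in $\D_0$, and $K_j$ is indeed a knot.

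When $j\neq0$, the involution $\iota_j$ does not preserve the set of basepoints, so it is not a symmetry of $\tilde\D$. Nevertheless, it preserves the generators and domains of one summand.

\begin{lemma}\label{lem:gen}
Each generator of $\tilde\D$ is an orbit of exactly one $\iota_j$. The set $\mathcal G_j$ of generators that are orbits of $\iota_j$ is in bijection with $\alpha\cap\beta$ under $\pi_j$.
\end{lemma}

\begin{proof}
A generator is a pair $\{P,Q\}$ with $P\in\alpha_+$ and $Q\in\alpha_-$, one point lying on $\beta_+$ and the other on $\beta_-$. Both $y$ and $px-qy$ therefore vanish modulo $1$ at $P+Q$. Thus $P+Q=(j/p,0)$ for a unique $j$. Conversely, the preimage under $\pi_j$ of a point of $\alpha\cap\beta$ is such a pair.
\end{proof}

\begin{lemma}\label{lem:dom}
Every parallelogram counted by the differential of $\x\in\mathcal G_j$ ends at some $\y\in\mathcal G_j$. The map $\pi_j$ gives a bijection from these parallelograms to the immersed convex bigons in $\D_j$ from $\pi_j(\x)$ to $\pi_j(\y)$. It preserves the multiplicity at each of the four basepoints.
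\end{lemma}

\begin{proof}
Lift a parallelogram $R$ to $\R^2$, and let $c$ be its center. One diagonal has its ends at the points of $\x$, and the other at the points of $\y$. Each pair sums to $2c$. So $\y\in\mathcal G_j$, the point $c$ projects to a fixed point of $\iota_j$, and $R$ is $\iota_j$-invariant.

The lifts of the fixed points form the set $c+\frac12\Z^2$. Since $R$ is convex and symmetric about $c$, two of its points differ by $\lambda\in\Z^2$ if and only if $c+\lambda/2\in R$. Therefore $R$ embeds in $T$ if and only if $c$ is the only lift of a fixed point that it contains. In that case $R/\iota_j$ is an embedded convex bigon in $S$.

Conversely, take an immersed convex bigon in $S$, and pull back the flat metric of $S$. The sides are geodesics. Suppose the bigon contains $k$ cone points, each of angle $\pi$, and has corner angles $\theta_1,\theta_2\in(0,\pi)$. By Gauss--Bonnet,
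\[
k\pi+(\pi-\theta_1)+(\pi-\theta_2)=2\pi,
\]
so $k=1$. The double cover of the bigon, branched at its cone point, is a flat disk with four geodesic sides and convex corners, mapping to $T$ by a local isometry. It therefore develops onto a parallelogram containing exactly one lift of a fixed point. By the previous paragraph, this closed parallelogram embeds in $T$. Both points of $\x$ are corners, so neither lies in the interior. The two constructions are inverse to each other.

Finally, $R$ is the full preimage of the embedded bigon $R/\iota_j$. Hence $R$ contains a basepoint exactly when the bigon contains its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
By the two lemmas, the complex of $\tilde\D$ is the direct sum of the spans of the sets $\mathcal G_j$. The $j$th summand is isomorphic over $\Z/2[U_1,U_2]$ to the complex of $\D_j$.

Two points of $\alpha\cap\beta$ that are consecutive along $\beta$ are the corners of a convex bigon, since the arc between them cuts one of the disks of $S-\alpha$ in two. Thus any two elements of $\mathcal G_j$ are joined by a chain of parallelograms, and they represent the same spin$^c$ structure $\s_j$. There are $p$ spin$^c$ structures, each of which has a generator, so $j\mapsto\s_j$ is a bijection. The elements of $\mathcal G_0$ are invariant under the deck transformation, so $\s_0$ is canonical.

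The same chains, together with \eqref{eq:gr}, show that the isomorphism preserves relative Maslov and Alexander gradings. It preserves the absolute Alexander grading because $\Delta_{\s_j}$ and $\Delta_{K_j}$ are both nonzero and symmetric. Forgetting the filtration identifies $\operatorname{HF}^-(Y,\s_j)$ with a shift of $\operatorname{HF}^-(S^3)$, so the Maslov shift is $d(Y,\s_j)$. The last assertions hold because $K_j$ is alternating.
\end{proof}

\section{Three-braids and branched double covers}

Let $K$ be the closure of a three-braid $b$ with exponent sum $e$, and let $\tilde A\subset Y$ be the preimage of the braid axis. Then $\tilde A$ is the binding of a genus one open book, and it has linking number $3$ with $\tilde K$. Let $T^\circ$ be the complement in $T$ of the four points of order at most two. The manifold
\[
M=Y-(\tilde K\cup\tilde A)
\]
is the mapping torus of a linear map $\varphi\in\operatorname{SL}_2(\Z)$ acting on $T^\circ$. Here $\varphi$ is the image of $b$ under
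\[
\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The puncture at $0$ traces out $\tilde A$. The other three punctures are permuted cyclically and trace out $\tilde K$. The deck transformation is $-1$ on each fiber.

We have $G=\Z^2/(\varphi-I)\Z^2$. The fixed points of $\varphi$ on $T$ are nondegenerate, and all have the same index
\[
\epsilon=\operatorname{sign}\det(I-\varphi).
\]
Sending a fixed point $J$ to the class $[J]$ of its orbit is an isomorphism $\Fix(\varphi)\to G$; explicitly, it applies $\varphi-I$ to a lift of $J$. For $J\ne0$, let $r(J)$ be the linking number of this orbit with $\tilde K$. The deck transformation shows that $r(-J)=r(J)$.

Since $\tilde K$ and $\tilde A$ are nullhomologous, $H_1(M)$ is the sum of $G$ and two copies of $\Z$ generated by their meridians. Fix a character $\psi$ of $G$ and a number $t\in\C^*$ that is not a root of unity. Let $L$ be the rank one local system on $M$ whose holonomy is $\psi$ on $G$, is $t$ on the meridian of $\tilde K$, and is $1$ on the meridian of $\tilde A$. The homology of $T^\circ$ with coefficients in $L$ is four-dimensional and lies in degree one. Let $\Phi$ be the monodromy on it. The class of $\tilde A$ in $H_1(Y-\tilde K)$ is $t^3$, so \eqref{eq:euler} and the properties of torsion give
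\begin{equation}\label{eq:torres}
\det(I-\Phi)=\pm\psi(g_0)\,t^n\,(1+t+t^2)\,\psi(E),
\end{equation}
where the sign, $g_0$, and $n$ do not depend on $\psi$ or $t$. We compute the left side from the expansion
\begin{equation}\label{eq:expand}
\det(I-\Phi)=1-\tr\Phi+\tr\Lambda^2\Phi-\det\Phi\cdot\tr\Phi^{-1}+\det\Phi.
\end{equation}

\begin{lemma}\label{lem:one}
We have $\det\Phi=t^e$. There is a Laurent polynomial $c(t)$, independent of $\psi$, such that
\[
\tr\Phi^{\pm1}=c(t^{\pm1})-\epsilon\sum_{J\ne0}\psi([J])^{\pm1}\,t^{\pm r(J)}.
\]
If $\psi=1$ and $v^2=t$, then $\Phi$ is conjugate to $\Bur_b(v)\oplus\Bur_b(-v)$.
\end{lemma}

\begin{proof}
When $\psi=1$, the system $L$ is pulled back from the complement of $K$ and its axis, where a meridian of $K$ has holonomy $v$. Its pushforward is the sum of the systems with holonomies $v$ and $-v$. This proves the last statement and shows that $\det\Phi=t^e$ for $\psi=1$.

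An automorphism of the free group $\pi_1(T^\circ)$ is a product of Nielsen transformations, so in general $\det\Phi=\pm\psi(g)t^m$ for some fixed $g$ and $m$. The deck transformation conjugates the monodromy for $\psi$ to the monodromy for $\psi^{-1}$. Since $G$ has odd order, $g=0$.

For the traces, replace each puncture by its circle of directions and apply (L1) to $\varphi^{\pm1}$. The interior fixed points give the displayed sum. Any other fixed point lies on the circle over $0$. Its orbit lies on the peripheral torus of $\tilde A$, so it has trivial class in $G$. These points contribute $c(t^{\pm1})$.
\end{proof}

\begin{lemma}\label{lem:two}
For each $J\in\Fix(\varphi)$, there are a three-braid $b_J$ whose closure is a knot and an integer $m_J$, both independent of $\psi$, such that $B_J=t^{m_J}\Bur_{b_J}(t)$ satisfies
\[
\tr\Lambda^2\Phi^{\pm1}=-\epsilon\sum_{J}\psi([J])^{\pm1}\tr B_J^{\pm1}.
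\]
Moreover, $B_{-J}$ is conjugate to $B_J$, and $\det B_J=t^e$.
\end{lemma}

\begin{proof}
Let $X=\Sym^2(T^\circ)$. The system $L\boxtimes L$ descends to a system $L^{(2)}$ on $X$, and indeed on the mapping torus of $\varphi$ acting on $X$. By Poincar\'e duality, $H^*_c(T^\circ;L)$ is $H_1(T^\circ;L)$ placed in degree one. By the K\"unneth formula, $H^*_c(X;L^{(2)})$ is its second exterior power placed in degree two. So $\tr\Lambda^2\Phi^{\pm1}$ is the Lefschetz number of $\varphi^{\pm1}$ on this group.

The addition map $a\colon X\to T$ commutes with $\varphi$. Its fiber $X_J$ is the sphere $T/(P\sim J-P)$ with the images of the four punctures removed. These images are distinct unless $J$ has order two, and $a$ is a fiber bundle away from those three points. Thus $Ra_!L^{(2)}$ is constructible, and it is locally constant near every fixed point of $\varphi$. Its stalk at $J$ is $H^*_c(X_J;L^{(2)})$.

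First take $\psi=1$. On $X_J$, the holonomy of $L^{(2)}$ is $t$ around the three punctures that come from $\tilde K$. So the stalk is two-dimensional and lies in degree one. If $J$ is fixed, then $\varphi$ acts on $X_J$ preserving orientation, permuting those three punctures cyclically, and fixing the fourth. The mapping torus of $X_J$ is therefore the complement of the closure of a three-braid $b_J$ and its axis. All holonomies of $L^{(2)}$ are powers of $t$. Let $t^{m_J}$ be the holonomy around the meridian of this axis. Then $\varphi$ acts on the stalk by $B_J=t^{m_J}\Bur_{b_J}(t)$.

A general $\psi$ defines a local system on the mapping torus of $\varphi$ acting on the closed torus $T$, with trivial holonomy along the orbit of $0$. Its symmetric square is isomorphic to its pullback under $a$. Indeed, the two have the same holonomy on $H_1(\Sym^2T)=H_1(T)$ and along the orbit of $\{0,0\}$. So twisting by $\psi$ multiplies the action on the stalk at $J$ by $\psi([J])$. The trace formula now follows from (L2).

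The deck transformation conjugates $B_J$ to $B_{-J}$. Any invertible $4\times4$ matrix satisfies $\tr\Lambda^2\Phi=\det\Phi\cdot\tr\Lambda^2\Phi^{-1}$. Comparing coefficients of $\psi([J])$ gives
\[
\tr B_J=t^e\tr B_J^{-1}=t^e\,\tr B_J/\det B_J.
\]
The Laurent polynomial $\tr B_J$ equals $-1$ at $t=1$, so it is nonzero. Hence $\det B_J=t^e$.
\end{proof}

\begin{prop}\label{prop:formula}
For every nonzero $J\in\Fix(\varphi)$, we have
\[
t^{r(J)}+t^{e-r(J)}-\tr B_J=t^{e/2}(t^{-1}+1+t)\,\Delta_{\s_0+[J]}(t),
\]
and $\Delta_{\s_0+[J]}$ is the Alexander polynomial of a closed three-braid.
\end{prop}

\begin{proof}
The left side of \eqref{eq:torres} is unchanged when $\psi$ is inverted. So is $\psi(E)$, by \eqref{eq:sym}. Thus $E$ is invariant under translation by $2g_0$, and hence by $g_0$, since $G$ has odd order. We may therefore take $g_0=0$.

Write $r=r(J)$, $m=m_J$, and
\[
F=t^r+t^{e-r}-\tr B_J.
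\]
By \eqref{eq:expand} and Lemmas \ref{lem:one} and \ref{lem:two}, the coefficient of $\psi([J])$ in $\det(I-\Phi)$ is $\epsilon F$. So
\begin{equation}\label{eq:F}
F=\pm t^n(1+t+t^2)\,\Delta_{\s_0+[J]}(t).
\end{equation}

Since $\det B_J=t^e$, the braid $b_J$ has exponent sum $e-2m$. Let $\omega$ be a primitive cube root of unity. Evaluating \eqref{eq:burau} and \eqref{eq:F} at $\omega$ gives
\[
\omega^m+\omega^{e-m}=\tr B_J(\omega)=\omega^r+\omega^{e-r}.
\]
The pairs $\{\omega^m,\omega^{e-m}\}$ and $\{\omega^r,\omega^{e-r}\}$ have the same sum and the same product, so they coincide. Choose $r_0\in\{r,e-r\}$ congruent to $m$ modulo $3$. Let $b'$ be $b_J$ followed by $(m-r_0)/3$ full twists. Then $B_J=t^{r_0}\Bur_{b'}$ and $e(b')=e-2r_0$, so \eqref{eq:burau} gives
\[
F=t^{r_0}\bigl(1-\tr\Bur_{b'}+t^{e(b')}\bigr)=t^{e/2}(t^{-1}+1+t)\,\Delta_{\hat b'}(t).
\]
By \eqref{eq:F}, the polynomials $\Delta_{\s_0+[J]}$ and $\Delta_{\hat b'}$ agree up to a unit. Both are symmetric and equal to $1$ at $t=1$, so they are equal.
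\end{proof}

This proves Theorem \ref{thm:braid}.

\begin{proof}[Proof of Theorem \ref{thm:weave}]
We begin with $b=(\sigma_1\sigma_2^{-1})^2$, whose closure $W_1$ is the figure-eight knot. Here $e=0$ and $\tr\varphi=7$, so $\epsilon=-1$ and there are four nonzero fixed points. We have
\[
\tr\Bur_b(v)=(1-v-v^{-1})^2-2=v^2-2v+1-2v^{-1}+v^{-2}.
\]
Lemma \ref{lem:one} with $\psi=1$ gives
\[
2t+2+2t^{-1}=c(t)+\sum_{J\ne0}t^{r(J)}.
\]
The fixed points on the circle over $0$ form a single fixed point class, because the arcs between them are invariant. The corresponding orbit lies on the peripheral torus of $\tilde A$, so its linking number with $\tilde K$ is a multiple of $3$. Hence $c(t)=c_0t^{3l}$ for some integers $c_0$ and $l$. Setting $t=1$ gives $c_0=2$. The sum over $J$ has nonnegative coefficients, which forces $l=0$. Therefore $r(J)=\pm1$ for all $J\neq0$.

Next, $\Delta_\s=1$ for every $\s\ne\s_0$. To see this, note that the lift of $W_1$ is a fibered knot of genus one. Its knot Floer homology has rank one in each of the Alexander gradings $\pm1$, and by \eqref{eq:sym} these groups lie in $\s_0$. Proposition \ref{prop:formula} now gives
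\[
\tr B_J=t+t^{-1}-(t^{-1}+1+t)=-1.
\]
Since $\det B_J=1$, the eigenvalues of $B_J$ are the two primitive cube roots of unity.

Now replace $b$ by $b^k$. The new manifold $M$ is the $k$-fold cyclic cover of the old one, with monodromy $\varphi^k$. For $\psi=1$, the new local system is the pullback of the old one, since the two agree on both meridians. Each of the four points $J$ is a nonzero fixed point of $\varphi^k$. Its invariants $r(J)$ and $B_J$ are replaced by $k\,r(J)=\pm k$ and $B_J^k$. As $k$ is prime to $3$, we have $\tr B_J^k=-1$. Proposition \ref{prop:formula} gives
\[
\Delta_{\s_0+[J]}(t)=\frac{t^k+1+t^{-k}}{t+1+t^{-1}}=\Delta_{T_{3,k}}(t).
\]

In a perfect group, the coefficient of $t^i$ in the Euler characteristic is zero or has sign $(-1)^i$, up to one overall sign. For $k\ge4$, the polynomial $\Delta_{T_{3,k}}$ is a power of $t$ times $1-t+t^3+\cdots$, which violates this rule. So these four summands are not perfect.

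Finally, let $K$ be the connected sum of $n$ copies of $W_4$, which is alternating. The pair $(\Sigma^2(K),\tilde K)$ is the connected sum of $n$ copies of $(\Sigma^2(W_4),\tilde W_4)$. By the K\"unneth formula \cite{OSzKnot}, one of its summands is the $n$th tensor power of a group meeting at least two diagonals. This summand meets at least $n+1$ diagonals.
\end{proof}

\section{Results}

The knots $K_j$ of Theorem \ref{thm:bridge} can be read off from $p$ and $q$. The following extends the classical formula for the Alexander polynomial of a two-bridge knot \cite{Har}.

\begin{prop}\label{prop:hartley}
For $i\in\Z$, let $r_i\in\{0,\dots,p-1\}$ be the residue of $qi$ modulo $p$, and set
\[
e_i=\begin{cases}(-1)^{\lfloor qi/p\rfloor}&\text{if } |j|\le r_i\le p-1-|j|,\\ 0&\text{otherwise.}\end{cases}
\]
Then, up to a factor $\pm t^n$,
\[
(1-t)\,\Delta_{K_j}(t)=\sum_{l=0}^{2p-1}(-1)^l\,t^{e_1+\dots+e_l}.
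\]
Moreover, $\HFK(\Sigma^2(K),\tilde K,\s_j)$ has rank $\det K_j\le p-2|j|$.
\end{prop}

\begin{proof}
Parametrize $\beta$ by the line $px-qy=\frac14$. The generators $g_l$ of $\D_j$, for $l\in\Z/2p$, are its points of height $\frac l2+\frac14$. The arc from $g_{i-1}$ to $g_i$ crosses the line $y=\frac i2$ at $x_i=(2qi+1)/4p$.

The image of that horizontal line in $S$ is a segment of length $\frac12$. It has a $w$ basepoint at distance $|j|/2p$ from the end $x\in\Z$, and a $z$ basepoint at the same distance from the other end. The arc passes between these basepoints exactly when $e_i\ne0$. In that case, the bigon on its left contains only the $w$ basepoint if $\lfloor2x_i\rfloor=\lfloor qi/p\rfloor$ is even, and only the $z$ basepoint if it is odd. Otherwise, that bigon contains both basepoints or neither. By \eqref{eq:gr}, the parity of the Maslov grading alternates along $\beta$, and $A(g_i)-A(g_{i-1})=e_i$ up to a sign independent of $i$. The formula follows.

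The curve $\beta$ meets the segment joining $w_1$ to $z_1$ in $p-2|j|$ points, and $\alpha$ is isotopic to the boundary of a neighborhood of that segment. So $K_j$ has a four-pointed diagram with $2(p-2|j|)$ generators. The homology of this diagram has rank $2\det K_j$, which gives the bound.
\end{proof}

Thus $\s_0$ is the unique summand of maximal rank. For $K=T_{2,p}$, the formula shows that $K_j$ is $T_{2,p-2|j|}$ up to mirroring. The table lists the knots $K_j=K_{-j}$, up to mirroring, for all prime knots with at most six crossings. We write $U$ for the unknot.
\[
\begin{array}{ccl}
K&(p,q)&K_1,\ K_2,\ \dots,\ K_{(p-1)/2}\\[2pt]
3_1&(3,1)&U\\
4_1&(5,3)&U,\ U\\
5_1&(5,1)&3_1,\ U\\
5_2&(7,3)&3_1,\ U,\ U\\
6_1&(9,7)&U,\ 4_1,\ U,\ U\\
6_2&(11,3)&3_1,\ U,\ 4_1,\ U,\ U\\
6_3&(13,5)&3_1,\ U,\ U,\ U,\ 3_1,\ U
\end{array}
\]

\section{Observations}

Levine's tables \cite{Lev} give an independent check on Section 4. The knot $W_2$ is $8_{18}$, and the four classes $[J]$ in Theorem \ref{thm:weave} have order five. In the tables they are $\pm(0,3)$ and $\pm(0,6)$, and each carries the homology of a trefoil, as the theorem predicts. The knot $8_{16}$ is also a closed three-braid. Its non-canonical summands have the ranks of $U$, $3_1$, $4_1$, $5_2$, and $6_3$, all of which are closed three-braids. The first knot in Theorem \ref{thm:weave} with an imperfect summand is $W_4$, which has sixteen crossings and lies well beyond the tables.

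The imperfect summands that Levine found for $10_{134}$ and $11n_{117}$ have the same relative bigradings as the knot Floer homology of $8_{19}$ and $9_{42}$, respectively, up to mirroring. This suggests that Theorem \ref{thm:bridge} is a case of something more general.

\begin{question}
Suppose $\Sigma^2(K)$ is an L-space. Is each group $\HFK(\Sigma^2(K),\tilde K,\s)$ isomorphic, up to a Maslov shift, to $\HFK(S^3,K_\s)$ for some knot $K_\s$, with $K_{\s_0}=K$?
\end{question}

An affirmative answer would give Levine's conjecture for all quasi-alternating knots. For closed three-braids, Proposition \ref{prop:formula} supplies a candidate for $K_\s$ when $\s\neq\s_0$, but our argument does not identify the homology groups.

\end{document}
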